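\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}

\def\f{\noindent}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{A tight bound for induced subgraphs whose spectral radius is close to the average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph with $n$ vertices and $m$ edges, and let $\rho(G)$ be its spectral radius. The Collatz--Sinogowitz irregularity $\rho(G)-\frac{2m}{n}$ vanishes exactly on regular graphs. Erd\H{o}s, Fajtlowicz and Staton asked how large a regular induced subgraph every $n$-vertex graph must contain, and the answer is only known to lie between the orders $\log n$ and $\sqrt n$. We solve this problem, up to a constant factor, as soon as any fixed positive irregularity is allowed. For every $\varepsilon>0$, every $n$-vertex graph has an induced subgraph on at least $c(\varepsilon)n^{2/3}$ vertices whose spectral radius exceeds its average degree by at most $\varepsilon$, and the order $n^{2/3}$ is best possible. More generally, the answer for irregularity at most $t$ has order $(tn^2)^{1/3}$ for all $\varepsilon\le t\le n$. We also obtain the corresponding tight bound for the degree deviation.

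\bigskip
\f{\bf Keywords:} spectral radius; degree deviation; irregularity; regular induced subgraph.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. For a graph $G$ with $n$ vertices and $m=e(G)$ edges, we write $A=(a_{uv})$ for the adjacency matrix, $\rho(G)$ for its largest eigenvalue, and $u\sim v$ for adjacency. The degree of $u$ is $d(u)$, and $d_U(u)$ is the number of neighbours of $u$ in a set $U$.

Collatz and Sinogowitz \cite{CS} and Nikiforov \cite{N} measured the irregularity of $G$ by
$$\irr(G)=\rho(G)-\frac{2m}{n}\qquad\text{and}\qquad s(G)=\sum_{u\in V(G)}\Big|d(u)-\frac{2m}{n}\Big|,$$
respectively. The second quantity is the {\em degree deviation}. Both are nonnegative, and both vanish exactly when $G$ is regular. After work of Nikiforov \cite{N}, of Rautenbach and Werner \cite{RW} and of others, Zhang \cite{Z} proved the sharp inequality $\irr(G)\le\sqrt{s(G)/2}$.

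We ask how much irregularity is unavoidable when vertices may be deleted. Let $F(n,t)$ be the largest integer $k$ such that every $n$-vertex graph has an induced subgraph $H$ with at least $k$ vertices and $\irr(H)\le t$. The case $t=0$ is a well-known problem.

\medskip
\f{\bf Conjecture 1} (Erd\H{o}s, Fajtlowicz and Staton, see \cite{AKS,DM}). $F(n,0)/\log n\to\infty$.
\medskip

Ramsey's theorem gives $F(n,0)=\Omega(\log n)$. Improving bounds of Bollob\'as and of Alon, Krivelevich and Sudakov \cite{AKS}, Dyson and McKay \cite{DM} recently proved that $F(n,0)=O(\sqrt n)$. In the random graph $G(n,1/2)$, the largest regular induced subgraph has order about $n^{2/3}$ \cite{KSW}. A multiplicative relaxation was studied in \cite{AKS}: every graph has an induced subgraph of order $n^{\Omega(\varepsilon^2/\log(1/\varepsilon))}$ whose degrees agree up to a factor $1+\varepsilon$. This bounds the irregularity only by $\varepsilon$ times the average degree. For bounded $t$, we know of no earlier lower bound on $F(n,t)$ of order larger than $\log n$. Our main result is as follows.

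\begin{theorem}\label{main1}
For every $\varepsilon>0$ there are $c,C>0$ such that
$$c\,(tn^2)^{1/3}\le F(n,t)\le C\,(tn^2)^{1/3}\qquad\text{whenever }\varepsilon\le t\le n.$$
In particular, every $n$-vertex graph has an induced subgraph $H$ of order $\Omega_\varepsilon(n^{2/3})$ with $\irr(H)\le\varepsilon$.
\end{theorem}

Thus the exponent jumps from at most $\frac12$ at $t=0$ to exactly $\frac23$ at every fixed $t>0$. Conjecture 1 itself remains open. For the degree deviation we prove the following.

\begin{theorem}\label{main2}
There is an absolute constant $C$ such that, for large $n$ and $22n^{2/3}\le k\le n/4$, every $n$-vertex graph has an induced subgraph $H$ of order at least $k$ with $s(H)\le Ck^3/n$. On the other hand, there is an $n$-vertex graph in which every induced subgraph $H$ of order at least $k$ has $s(H)\ge k^3/(40n)$.
\end{theorem}

At $k\approx n^{2/3}$, Theorem \ref{main2} and Zhang's inequality give only $\irr(H)=O(\sqrt n)$, so Theorem \ref{main1} needs much more. Its proof has three steps. In Section 2, a fixed point argument gives an almost regular weighting of the vertices. Sampling from this weighting would give degree variance comparable to the average degree, and in Section 3 we improve on this by an arbitrarily large factor. In Section 4, we pass from small variance to small irregularity without assuming any spectral gap.

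Several ingredients have known origins. Section 3 uses a stopped version of the classical Riesz product, and the pigeonhole argument on eigenvalues from spectral proofs of the regularity lemma \cite{S}. Section 4 uses regularization by repeated random deletion, which appears for non-induced subgraphs in \cite{CJMM}, and the spectral embedding from higher-order Cheeger inequalities \cite{LOT}. The extremal example is an inhomogeneous random graph of the kind used in \cite{AKS,DM}.

Unless stated otherwise, $C$ denotes an absolute constant which may change from line to line.

\section{An almost regular weighting}

\begin{lem}\label{weight}
Let $G$ be a graph with $n$ vertices, and let $1\le N\le n/2$. Then there is a probability measure $\mu$ on $V(G)$ with $\max_v\mu(v)\le1/N$ such that, with $p=\sum_{u,v}a_{uv}\mu(u)\mu(v)$,
$$\Big|\sum_{v\sim u}\mu(v)-p\Big|\le\frac8n\sqrt{1+pN^2}\qquad\text{whenever }\mu(u)>0.$$
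\end{lem}

\f{\bf Proof.} For a vector $a$, let $[a]$ be its coordinatewise truncation to $[0,1]$. For $y,z\in[0,1]^n$, put $x=z-y$ and
$$Q(y,z)=\tfrac12x^TAx+\tfrac1{2n}(\|y\|^2-\|z\|^2).$$
Call $(y,z,\alpha,\beta)$ an {\em equilibrium} if $\sum_vx_v=N$ and
$$y=[y-\nabla_yQ-\beta\one],\qquad z=[z+\nabla_zQ-\alpha\one].$$
These equations say that $y=[n(Ax-\beta\one)]$ and $z=[n(Ax-\alpha\one)]$. Since $\sum x_v>0$, we have $\alpha<\beta$. Hence $x\in[0,1]^n$, and $\alpha<(Ax)_u<\beta+1/n$ whenever $x_u>0$. For $\mu=x/N$, the number $pN$ is an average of these values $(Ax)_u$, and $|Q|\le(pN^2+1)/2$. So it suffices to find an equilibrium with
\begin{equation}\label{eq}
(\beta-\alpha)\psi'(Q)\le 5N/n,\qquad\text{where }\psi(q)=\int_0^q(1+|r|)^{-1/2}dr.
\end{equation}
Suppose that there is none.

Let $K_r=\{y\in[0,1]^n:\sum y_v=r\}$. The nearest point of $K_r$ to a vector $a$ depends continuously on $a$, and has the form $[a-\beta\one]$ with $|\beta|\le\|a\|_\infty+1$. Let $M$ be a large integer and $h=(n-N)/M$. By Brouwer's theorem, there are $y_i\in K_{ih}$ and $z_i\in K_{N+ih}$, for $0\le i\le M$, such that
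$$y_i=[y_{i-1}-\nabla_yQ-\beta_i\one],\qquad z_{i-1}=[z_i+\nabla_zQ-\alpha_i\one]\qquad(1\le i\le M).$$
Here both gradients are evaluated at the midpoint of $(y_{i-1},z_{i-1})$ and $(y_i,z_i)$, and $|\alpha_i|,|\beta_i|\le n+3$. Necessarily $y_0=0$ and $z_M=\one$.

Let $Q_i=Q(y_i,z_i)$, and let $\ell_i$ be the distance between $(y_{i-1},z_{i-1})$ and $(y_i,z_i)$. If $y\in[0,1]^n$ and $y'=[y+a]$, then $a^T(y'-y)\ge\|y'-y\|^2$. As $Q$ is quadratic, this gives
$$Q_{i-1}-Q_i\ge(\beta_i-\alpha_i)h+\ell_i^2.$$
By compactness and our assumption, there is $\ell>0$, independent of $M$, such that $\ell_i\le\ell$ implies $(\beta_i-\alpha_i)\psi'(q)>5N/n$ for all $q$ between $Q_{i-1}$ and $Q_i$. For such $i$,
$$\psi(Q_{i-1})-\psi(Q_i)\ge5Nh/n.$$
For large $M$ this also holds when $\ell_i>\ell$, because then $Q_{i-1}-Q_i\ge\ell^2/2$, and $\psi'$ is bounded below on the range of $Q$. Summing, we get $\psi(Q_0)-\psi(Q_M)\ge5N/2$. But $Q_0\le N^2/2$ and $Q_M\ge-1/2$, so $\psi(Q_0)-\psi(Q_M)\le\sqrt2N+1/2<2N$. This contradiction proves (\ref{eq}).\qed

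\section{Induced subgraphs with small degree variance}

A graph $H$ of order $k$ is called {\em $(\theta,t)$-balanced} if $\sum_u(d(u)-\theta)^2\le t\theta k$.

\begin{lem}\label{variance}
For every $\eta>0$ there are $c,D>0$ with the following property. Let $\mu$ be a probability measure on $V(G)$ with $\max_v\mu(v)\le1/N$, and let $p=\sum a_{uv}\mu(u)\mu(v)$. Suppose that $pN\ge D$, and that $|\sum_{v\sim u}\mu(v)-p|\le12\sqrt{p/N}$ whenever $\mu(u)>0$. Then $G$ has a $(\theta,\eta)$-balanced induced subgraph of order at least $cN$, for some $\theta\ge cpN$.
\end{lem}

\f{\bf Proof.} We take a random sample $Y$, and cancel the fluctuations of its degrees by adding a much smaller set $T$.

Let $V$ be the support of $\mu$. In this proof, norms and inner products are those of $L^2(\mu)$. A kernel $K$ on $V\times V$ has rows $K_u=K(u,\cdot)$ and acts by $(Kf)(u)=\langle K_u,f\rangle$. Products of kernels are products of operators, and $\|K\|_\op$ and $\|K\|_\HS$ are the operator and Hilbert--Schmidt norms. We regard $A$ as a kernel, so that $\|A\|_\HS^2=p$ and $\|A_u\|^2\le2p$.

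Choose $\gamma$ small in terms of $\eta$, then $\delta$ small in terms of $\gamma$, and then $D$ large. Put $R=\delta^{-1/10}$. Constants in $O(\cdot)$ may depend on $\gamma$ only, while $C$ is absolute.

\medskip
\f{\bf Step 1. Decomposing $A$.} Let $\lambda_j$ and $\psi_j$ be the eigenvalues and orthonormal eigenfunctions of $A$. The intervals $I=(\delta^2p/M,\delta^{-2}p/M]$, for $M=\lfloor\delta^{5i}N\rfloor$ and $1\le i\le\lceil\delta^{-6}\rceil$, are disjoint. Fix one of them with $\sum_{\lambda_j^2\in I}\lambda_j^2\le\delta^6p$, and put $d=pM$. Then $M\le\delta^5N$ and $d\ge\delta^{-2}$. Let $\Pi$ be the projection onto the eigenfunctions with $\lambda_j^2>\delta^2p/M$, let $B=A-A\Pi$, and let
$$W=\Big\{u:\sum_{\lambda_j^2\in I}\lambda_j^2\psi_j(u)^2\le\delta^4p\Big\}.$$
Then $\mu(V\setminus W)\le\delta^2$. Let $\pi$ and $b$ be the kernels which equal $\Pi$ and $B$ on $W\times W$ and vanish elsewhere. Since $\sum_j\lambda_j^2\psi_j(u)^2\le2p$, each $u\in W$ satisfies $\sum\psi_j(u)^2\le3\delta^2M$ and $\sum|\lambda_j|\psi_j(u)^2\le3\delta\sqrt d$, where the sums are over $\lambda_j^2>\delta^2p/M$. By the Cauchy--Schwarz inequality,
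\begin{align}
|\pi(u,v)|&\le3\delta^2M,&\|\pi_u\|^2&\le3\delta^2M,&\|\pi\|_\op&\le1,\label{pi}\\
|b(u,v)|&\le4\delta\sqrt d,&\|b_u\|^2&\le2p,&\|b\|_\op^2&\le\delta^2p/M.\label{b}
\end{align}
The rows of $A$ outside $W$ contribute at most $2\delta^2p$ to $\|A\|_\HS^2$. Hence $\|B-b\|_\HS$ and $\|A\Pi-A\pi\|_\HS$ are at most $C\delta\sqrt p$. As $\langle A_u-B_u,B_u\rangle=0$, the $\mu$-average of $|\langle A_u,b_u\rangle-\|b_u\|^2|$ is at most $C\delta p$.

To keep $Y$ and $T$ disjoint, split $V$ uniformly at random into $V_1$ and $V_2$. Put $\chi=2\cdot1_{V_2}$, $\tilde A(u,v)=a_{uv}\chi(v)$ and $\omega(u)=\langle\tilde A_u,b_u\rangle/p$. For a fixed function $f$ we have $\E\langle f,\chi-1\rangle^2\le\|f\|^2/N$. Apply this to $1$, to $A_u$, and to the pointwise products $A_u\pi_v$ and $A_ub_u$, and average over $u$ and $v$. By Markov's inequality, we can fix the split so that $0.4\le\mu(V_1)\le0.6$ and
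\begin{equation}\label{split}
\|\tilde A1-p\|^2\le\frac{Cp}N,\qquad \|J\|_\HS^2\le C\delta^2p,\qquad\sum_{u:\,\omega(u)<\gamma}\mu(u)\|b_u\|^2\le2\gamma p,
\end{equation}
where $J=A-\tilde A\pi-b$.

Choose $\kappa\in[M,3M]$ so that $\nu(v)=1-(1-\kappa\mu(v))^{1/M}$ is a probability measure on $V_1$. Note that $\nu\le4\mu$. Let $u_1,\dots,u_M$ be independent samples from $\nu$, and let $Y$ be the set of their values. Each $v\in V_1$ lies in $Y$ with probability $\kappa\mu(v)$. Write $\E_u$ for the average over $u$ with law $\nu$, and put $\bar K(v,w)=K(v,w)-\E_uK(v,u)$. Define
$$S(v)=\sum_j\bar b(v,u_j),\qquad S_i(v)=\sum_{j<i}\bar b(v,u_j),\qquad S_i'(v)=\sum_{j>i}\bar b(v,u_j).$$
By (\ref{b}) and independence,
\begin{equation}\label{mom}
\E S_i(v)^2\le4M\|b_v\|^2\le8d,\qquad\E S_i(v)^6\le Cd^3.
\end{equation}

\medskip
\f{\bf Step 2. Cancelling the large eigenvalues.} Put $h_0=0$. Given $h_{j-1}$, let $P_j=\{v:|h_{j-1}(v)|>\gamma M/2\}$ and
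$$h_j(v)=h_{j-1}(v)-1_{v\notin P_j}\,\bar\pi(v,u_j).$$
By (\ref{pi}), the function $h=h_M$ satisfies $|h|\le\gamma M$. Let
$$Z(w)=d_Y(w)+\langle\tilde A_w,h\rangle-\kappa p/2-S(w).$$

\f{\bf Claim 1.} $\E\|Z\|^2=O(\delta^2d)$, and $\E Z(u_i)^2=O(\delta^2d)$ for every $i$.
\medskip

Let $X(w)=\sum_jA(w,u_j)-d_Y(w)$ count the repeated samples adjacent to $w$, and let $a(w)=\E d_Y(w)-\kappa p/2$. By the hypothesis and (\ref{split}), $\|a\|^2\le CM^2p/N\le C\delta^2d$. We have
$$Z(w)=a(w)-\big(X(w)-\E X(w)\big)+\sum_j\bar J(w,u_j)+\sum_j\langle\tilde A_w1_{P_j},\bar\pi(\cdot,u_j)\rangle.$$
Fix $w$. Resampling $u_j$ changes $X(w)$ by at most $1$, and does so with probability at most $CMp/N$. By the Efron--Stein inequality, $X(w)$ has variance at most $C\delta^2d$. The first sum has mean square at most $4M\|J_w\|^2$. Next, $\E h_j(v)^2\le12\delta^2M^2$, so each $v$ lies in $P_j$ with probability $O(\delta^2)$. The terms of the last sum are martingale differences. Since $\|\pi\|_\op\le1$, each has mean square at most $4\E\|\tilde A_w1_{P_j}\|^2=O(\delta^2p)$. Thus
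$$\E Z(w)^2=O\big(a(w)^2+M\|J_w\|^2+\delta^2d\big).$$
The same bound holds conditionally on $u_i=w$. Indeed, this conditioning changes $\E X(w)$ by at most $1$, and the $i$-th increment of $h$ is at most $6\delta^2M$ in absolute value. Moreover, the two terms with $j=i$ are $O(\delta\sqrt d+\|J_w\|)$, by (\ref{pi}), (\ref{b}) and $A(w,w)=0$. Averaging over $w$ proves Claim 1.

\medskip
\f{\bf Step 3. Cancelling the small eigenvalues.} Let
$$\xi_i(u)=\frac{S_i(u)}{\gamma d\,\omega(u)}\quad\text{if }\omega(u)\ge\gamma\text{ and }|S_i(u)|\le R\sqrt d,$$
and let $\xi_i(u)=0$ otherwise. Thus $|\xi_i|=O(R/\sqrt d)$. Put
$$\Delta_i(v)=\xi_i(u_i)b(u_i,v)-\E_u\xi_i(u)b(u,v),\qquad Q_i(v)=\E_uS_i(u)^2b(u,v)^2.$$
Then $|\Delta_i|=O(R\delta)\le1/2$. Define $\phi_0=1$ and $\phi_i=\phi_{i-1}-\phi_i^*\Delta_i$, where
$$\phi_i^*(v)=\begin{cases}\phi_{i-1}(v)&\text{if }\phi_{i-1}(v)\le R^2\text{ and }Q_i(v)\le100dp,\\0&\text{otherwise.}\end{cases}$$
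Both $\xi_i$ and $\phi_i^*$ depend only on $u_1,\dots,u_{i-1}$. So $\phi_i(v)$ is a martingale with values in $[0,2R^2]$. When $\phi_i^*(v)\ne0$, the conditional variance of $\Delta_i(v)$ is at most $Q_i(v)/(\gamma^4d^2)=O(1/M)$. Hence $\E\phi_i(v)^4=O(1)$.

We check that $Q_i(v)$ is rarely large. Use the inner product $(f,g)=\E_uf(u)g(u)b(u,v)^2$, and let $X_j=\bar b(\cdot,u_j)$. By (\ref{b}),
$$(X_1,X_1)\le C\delta^2dp,\qquad\E(X_1,X_1)\le64p^2,\qquad\E(X_1,X_2)^2\le C\|b\|_\op^2\delta^2d\,\E(X_1,X_1).$$
Therefore $Q_i(v)=(S_i,S_i)$ has mean at most $64dp$, and variance at most
$$M\E(X_1,X_1)^2+2M^2\E(X_1,X_2)^2\le C\delta^2d^2p^2.$$
So $Q_i(v)>100dp$ with probability at most $C\delta^2$, and
\begin{equation}\label{stop}
\E(\phi_{i-1}(v)-\phi_i^*(v))^2=O(R^{-4}+R^4\delta^2)=O(R^{-4}).
\end{equation}
Put $\phi=\phi_M$ and $\Phi(w)=\gamma M\langle\tilde A_w,\phi-1\rangle$.

\medskip
\f{\bf Claim 2.} For all $v\in V$ and all $i$,
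$$\E\Phi(v)^2=O(R^6\delta^2d),\qquad\E\big(\Phi(u_i)+S_i(u_i)\big)^2\le C\gamma d,\qquad\E\,\phi(v)S(v)^2\le Cd.$$

For every function $f$, the bound on $\|b\|_\op$ gives
\begin{equation}\label{key}
\E_u\,\xi_j(u)^2\langle f\phi_j^*,b_u\rangle^2=O(R^6\delta^2\|f\|^2/M^2).
\end{equation}
If $f$ is determined before step $j$, this bounds the conditional variance of the martingale difference $\langle f,\phi_j-\phi_{j-1}\rangle$. Taking $f=\tilde A_v$ and summing over $j$ proves the first assertion.

For the second, condition on $u_i=w$. The steps $j\ne i$ still contribute to $\Phi(w)$ a term of mean square $O(R^6\delta^2d)$. Step $i$ contributes
$$-\gamma M\xi_i(w)\langle\tilde A_wb_w,\phi_i^*\rangle+\gamma M\,\E_u\xi_i(u)\langle\tilde A_w\phi_i^*,b_u\rangle.$$
The square of the last term is $O(R^6\delta^2p)$ by (\ref{key}). Also,
$$\langle\tilde A_wb_w,\phi_i^*\rangle-p\,\omega(w)=\langle\tilde A_wb_w,\phi_{i-1}-1\rangle-\langle\tilde A_wb_w,\phi_{i-1}-\phi_i^*\rangle$$
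has mean square $O(R^6\delta^2p/M+p^2R^{-4})=O(p^2R^{-4})$, by (\ref{key}), (\ref{stop}) and the Cauchy--Schwarz inequality. Thus $\Phi(w)=-\gamma d\,\omega(w)\xi_i(w)$ up to an error of mean square $O(d/R^2)$. The main term equals $-S_i(w)$, except when $\omega(w)<\gamma$ or $|S_i(w)|>R\sqrt d$, where it is zero. By (\ref{split}) and (\ref{mom}), these two cases contribute at most $32\gamma d+Cd/R^4$ to $\E S_i(u_i)^2$. This proves the second assertion.

For the third, fix $v$ and consider the probability law with density $\phi(v)$. Under it, the conditional law of $u_i$ given the past is either $\nu$ or $(1-\Delta_i(v))\nu\le2\nu$. So $\bar b(v,u_i)$ has conditional variance at most $16p$, and its conditional mean is either $0$ or $-m_i$, where
$$m_i=\E_u\,\xi_i(u)b(u,v)\bar b(v,u).$$
Since $\phi\le2R^2$, it follows that
\begin{equation}\label{tilt}
\E\,\phi(v)S(v)^2\le32d+4R^2\,\E\Big(\sum_i|m_i|\Big)^2,
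\end{equation}
with both expectations taken under the original law. Let $g(u)=b(u,v)\bar b(v,u)/\omega(u)$ if $\omega(u)\ge\gamma$, and $g(u)=0$ otherwise. Then $\|g\|^2=O(\delta^2dp)$, $\E_u|g(u)|=O(p)$, and
$$\gamma d\,m_i=\E_ug(u)S_i(u)-\E_ug(u)S_i(u)1_{|S_i(u)|>R\sqrt d}.$$
The first term has mean square at most $CM\|b\|_\op^2\|g\|^2=O(\delta^4dp^2)$. The second has mean square $O(dp^2/R^4)$, by (\ref{mom}) and Minkowski's inequality. Hence the last term of (\ref{tilt}) is $O(d/R^2)$. This proves Claim 2.

\medskip
\f{\bf Step 4. The correcting set.} Define $\phi'$ and $\Phi'$ in the same way from the reversed sequence $u_M,\dots,u_1$. They satisfy Claim 2 with $S_i'$ in place of $S_i$. Put
$$q(v)=\chi(v)\mu(v)\big(\gamma M(\phi(v)+\phi'(v)+1)+h(v)\big).$$
Then
\begin{equation}\label{q}
0\le q(v)\le2\gamma M\mu(v)(\phi(v)+\phi'(v)+2)\le12R^2M\mu(v)\le1.
\end{equation}
Given the samples, put each $v$ in $T\subseteq V_2$ independently with probability $q(v)$. Let $U=Y\cup T$ and $\theta=\kappa p/2+3\gamma d$. The conditional mean of $d_U(w)-\theta$ is
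$$e(w)=S(w)+\Phi(w)+\Phi'(w)+Z(w)+3\gamma M\big((\tilde A1)(w)-p\big).$$
Since $|S(u_i)-S_i(u_i)-S_i'(u_i)|\le8\delta\sqrt d$, the two claims, (\ref{split}) and (\ref{q}) give
$$\E\sum_ie(u_i)^2\le C\gamma Md,\qquad\E\sum_vq(v)e(v)^2\le C\gamma Md+O(R^8\delta^2Md)\le C\gamma Md.$$
Given the samples, $d_U(w)$ is independent of the event $w\in T$. Its conditional variance is at most
$$\sum_{v\sim w}q(v)\le16\gamma d+|\Phi(w)|+|\Phi'(w)|\le18\gamma d+\frac{\Phi(w)^2+\Phi'(w)^2}{\gamma d}.$$
By Claim 2, (\ref{mom}), (\ref{q}) and $d\ge\delta^{-2}$, these variances have expected sum at most $C\gamma Md$ over $w\in U$. Therefore
$$\E\sum_{w\in U}(d_U(w)-\theta)^2\le C\gamma Md.$$
Finally, $\E(M-|Y|)\le CM^2/N\le C\delta^5M$ and $\theta\ge d/2$. By Markov's inequality, there is an outcome in which $|U|\ge M/2$ and $G[U]$ is $(\theta,C\gamma)$-balanced. As $M/N$ is bounded below in terms of $\delta$, the lemma follows.\qed

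\section{From degree variance to spectral radius}

From now on all norms are unweighted. For a graph $H$ of order $k$, let $d$ be its degree vector, $L$ its Laplacian matrix, and $\En(g)=g^TLg=\sum_{uv\in E(H)}(g_u-g_v)^2$. Call $H$ {\em $(\theta,t)$-flat} if
$$2e(H)\ge(\theta-t)k\qquad\text{and}\qquad y^T(A-\theta I)y\le tk\quad\text{for all }y\in[0,1]^k.$$
Suppose that $d-\theta\one=Lg+r$. Then $2e(H)-\theta k=\sum_ur_u$. Moreover, for $y\in[0,1]^k$ we have $\sum_u(Lg)_uy_u^2\le2\sqrt{\En(g)\En(y)}$, and so
\begin{equation}\label{flow}
y^T(A-\theta I)y=\sum_u(d(u)-\theta)y_u^2-\En(y)\le2\En(g)+\sum_ur_uy_u^2-\tfrac12\En(y).
\end{equation}
In particular, $H$ is $(\theta,t)$-flat if $2\En(g)+\|r\|_1\le tk$.

\begin{lem}\label{delete}
Let $H$ be a $(\theta,t)$-flat graph of order $k$ and maximum degree at most $4\theta$. Let $0<\epsilon\le1$ and $0<t\le\epsilon\theta/10$. Then $H$ has an induced subgraph $H'$ of order at least $k/2$ with $\irr(H')\le\epsilon+100t/\epsilon$.
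\end{lem}

\f{\bf Proof.} Let $q(y)=y^T(A-\theta I)y$, and let $\Psi(H)\ge0$ be the maximum of $q$ on $[0,1]^k$. Suppose that $\rho=\rho(H)>\theta+\epsilon$. Take a nonnegative eigenvector $y$ for $\rho$ with largest entry $y_v=1$. Let $z$ attain $\Psi(H-v)$, with $z_v=0$. The coordinatewise maximum and minimum satisfy $q(y\vee z)+q(y\wedge z)\ge q(y)+q(z)$. With $x=y-y\wedge z$ and $\lambda=\rho+\epsilon$, we obtain
\begin{align*}
\Psi(H)-\Psi(H-v)&\ge q(y)-q(y\wedge z)\\
&=(\rho-\theta)(\|y\|^2-\|y\wedge z\|^2)+x^T(\rho I-A)x\ \ge\ x^T(\lambda I-A)x.
\end{align*}
Let $P=(\lambda I-A)^{-1}=\lambda^{-1}I+\lambda^{-2}A+\lambda^{-2}APA$. Then $P_{vv}\le\lambda^{-1}+d(v)/(\epsilon\lambda^2)\le5/(\epsilon\theta)$. Since $x_v=1$, the Cauchy--Schwarz inequality gives $x^T(\lambda I-A)x\ge1/P_{vv}\ge\epsilon\theta/5$.

So after at most $5tk/(\epsilon\theta)\le k/2$ such deletions, we reach a graph $H'$ with $\rho(H')\le\theta+\epsilon$. Each deletion lowers the degree sum by at most $8\theta$. Hence $H'$ has average degree at least $\theta-82t/\epsilon$.\qed

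\begin{lem}\label{core}
In any graph, repeatedly deleting vertices of degree less than $a/4$ removes at most $\frac2a\sum_u\max\{a-d(u),0\}$ vertices.
\end{lem}

\f{\bf Proof.} If $j$ vertices are removed, then they meet at most $ja/4$ edges. So their original degrees have sum at most $ja/2$.\qed

\begin{lem}\label{smooth}
There are absolute constants $c_0,C_0>0$ with the following property. Let $H$ be a $(\theta,t)$-balanced graph of order $k$. Suppose that $0<\gamma\le c_0$, $1\le\tau\le\gamma\theta$, and $\sigma:=C_0(t/\gamma+\gamma+e^{-c_0\tau})\le\theta$. Then there are $\theta'\in[\theta/2,\theta]$ and an induced subgraph of order $k'\ge k/2$, with all degrees in $[\theta'/5,3\theta']$, in which
$$d-\theta'\one=Lg+r+r',\qquad\|g\|_\infty\le\tfrac12,\qquad\|r\|_\infty\le\tau,\qquad\En(g)+\|r'\|_1\le\sigma k'.$$
\end{lem}

\f{\bf Proof.} Put $\tau_i=2^{-i}\gamma\theta$, $\theta_0=\theta$ and $\theta_{i+1}=\theta_i-\tau_i$. At stage $i$ we will have an induced subgraph in which $d-\theta_i\one=Lg+r+r'$ and $\|r\|_\infty\le\tau_i$.

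First delete the vertices of degree above $2\theta$. There are at most $tk/\theta$ of them, and they meet at most $2tk$ edges. Put $g=0$. Let $r_u$ be the original value of $d(u)-\theta$ if its absolute value is at most $\tau_0$, and let $r_u=0$ otherwise. This gives stage $0$, with $\|r\|^2\le t\theta k$ and $\|r'\|_1\le3tk/\gamma$.

If $\tau_i>\tau$, keep each vertex $u$ independently with probability
$$w_u=\frac{\theta_{i+1}}{\theta_i+r_u}\in[1-3\tau_i/\theta,1].$$
Let $w+z$ be the indicator vector of the kept set, and let $d^+$ and $L^+$ refer to the new graph. Since $(Aw)_u=w_ud(u)-(Lw)_u$, each kept vertex satisfies
\begin{equation}\label{step}
d^+(u)-\theta_{i+1}=w_u(Lg+r')_u-(Lw)_u+(Az)_u.
\end{equation}
Put $\bar w=\theta_{i+1}/\theta_i$ and $g_u^+=g_u+r_u/(\theta_i+r_u)$. Then $\bar wLg^+=\bar wLg-Lw$, so
\begin{align*}
d^+(u)-\theta_{i+1}-(L^+g^+)_u={}&(Az)_u+w_ur_u'+(w_u-\bar w)(Lg)_u\\
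&-\sum_{v\sim u}(w_v-\bar w+z_v)(g_u^+-g_v^+).
\end{align*}
Let the new $r_u$ be $(Az)_u$ if $|(Az)_u|\le\tau_{i+1}$, and $0$ otherwise. Put the rest of the right side in the new $r_u'$.

The variable $(Az)_u$ has variance at most $6\tau_i$. Thus the new $r$ has $\E\|r\|^2\le6\tau_ik$. By Bernstein's inequality, the discarded part of $Az$ has expected $\ell^1$-norm at most $Ce^{-c_0\tau_i}k$. Also $|w_u-\bar w|\le2|r_u|/\theta$, and all degrees are at most $2\theta$. By the Cauchy--Schwarz inequality, the conditional expectation of the increase of $\|r'\|_1$ is therefore at most
$$C\|r\|(\|g\|+\|g^+\|)+C\sqrt{\tau_ik}\,\|g^+\|+Ce^{-c_0\tau_i}k.$$
The sum of $(\E\|r\|^2)^{1/2}+\sqrt{\tau_ik}$ over all stages is at most $C\sqrt{(t+\gamma)\theta k}$. Hence $\E\|g\|^2\le C(t+\gamma)k/\theta$ at every stage. Also $\|g\|_\infty\le4\gamma$ and $\En(g)\le4\theta\|g\|^2$.

Stop at the first $i$ with $\tau_i\le\tau$, and put $\theta'=\theta_i\ge(1-2\gamma)\theta$. By the above estimates and Markov's inequality, there is an outcome in which at most $24\gamma k$ vertices were deleted at random, and
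$$\En(g)+\|r'\|_1\le C(t/\gamma+\gamma+e^{-c_0\tau})k.$$
Since $\|Lg+r\|_\infty\le17\gamma\theta$, we have $4\theta'/5-d(u)\le|r_u'|$ for all $u$. Apply Lemma \ref{core} with $a=4\theta'/5$. It removes at most $3\|r'\|_1/\theta$ vertices and at most $\|r'\|_1/2$ edges. Absorbing the resulting changes of $d$ and $Lg$ into $r'$ at most doubles $\|r'\|_1$. This proves the lemma, for $c_0$ small and $C_0$ large.\qed

The bounded term $r$ is harmless if a large constant irregularity is allowed. To reach an arbitrarily small irregularity, it must be removed as well.

\begin{lem}\label{spectral}
Let $H$ be a $(\theta,t)$-balanced graph of order $k$.

{\rm(i)} If $t\ge1$, then $H$ has an induced subgraph $H'$ of order at least $k/4$ with $\irr(H')\le Ct$.

{\rm(ii)} For every $\varepsilon>0$ there are $\eta,c,\theta_*>0$, depending only on $\varepsilon$, such that if $t\le\eta$ and $\theta\ge\theta_*$, then $H$ has an induced subgraph $H'$ of order at least $ck$ with $\irr(H')\le\varepsilon$.
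\end{lem}

\f{\bf Proof.} (i) If $\theta/t$ exceeds a large absolute constant, apply Lemma \ref{smooth} with $\gamma=c_0$ and $\tau=1$. By (\ref{flow}) the resulting graph is $(\theta',Ct)$-flat, and Lemma \ref{delete} applies with $\epsilon=1$. Otherwise $H$ has average degree at most $\theta+\sqrt{t\theta}\le Ct$, and we delete the vertices of degree more than twice the average.

(ii) Choose $\tau$ large in terms of $\varepsilon$, then $\eta$ small, and then $\theta_*$ large. Apply Lemma \ref{smooth} with $\gamma=\sqrt\eta$, so that $\sigma\le\tau^{-9}$. Rename the resulting graph and its parameters $H$, $k$ and $\theta$. It suffices to find an induced subgraph of order $\Omega_\tau(k)$ which is $(\theta'',C/\tau)$-flat for some $\theta''=\theta+O_\tau(1)$. Indeed, Lemma \ref{delete} with $\epsilon=\tau^{-1/2}$ then finishes the proof.

Let $\ell$ be the number of eigenvalues of $L$ which are at most $\tau^4$. We distinguish two cases.

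\medskip
\f{\bf Case 1}. $\ell\le\tau^{-3}k/\theta$.

Make one more random deletion, keeping $u$ with probability $w_u=(\theta-\tau)/(\theta+r_u)$. Then (\ref{step}) holds with $\theta''=\theta-\tau$ in place of $\theta_{i+1}$. Let $P$ be the projection onto the span of the $\ell$ eigenvectors with eigenvalue at most $\tau^4$. Each $z_v$ has variance at most $3\tau/\theta$, so
$$\E\|Az\|^2\le9\tau k,\qquad\E\|PAz\|^2\le\frac{3\tau}\theta(3\theta)^2\ell\le27k/\tau^2.$$
We can write $Az-PAz=Lf$ with $\En(f)\le\tau^{-4}\|Az\|^2$. Put $g'=g-w+f$. Since $\En(w)\le C\tau^2k/\theta$, we have $\E\,\En(g')\le Ck/\tau^3$. By (\ref{step}), $d^+-\theta''\one=L^+g'+r''$, where
$$r_u''=w_ur_u'-(1-w_u)(Lg)_u+(PAz)_u+\sum_{v\sim u,\ v\text{ deleted}}(g_u'-g_v').$$
The expected number of deleted edges is at most $9\tau k$. By the Cauchy--Schwarz inequality, each of the four terms has expected $\ell^1$-norm at most $Ck/\tau$ on the kept set. By Markov's inequality and (\ref{flow}), some outcome has at least $k/2$ vertices and is $(\theta'',C/\tau)$-flat.

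\medskip
\f{\bf Case 2}. $\ell>\tau^{-3}k/\theta$.

Here we show that $H$ has many small, almost isolated pieces, and that each of them contains a flat graph. Write $\partial X$ for the number of edges of $H$ leaving a set $X$.

Let $f(u)\in\mathbb R^\ell$ list the values at $u$ of $\ell$ orthonormal eigenvectors of $L$ with eigenvalue at most $\tau^4$. Then
$$\sum_u\|f(u)\|^2=\ell,\qquad\sum_u(x^Tf(u))^2=\|x\|^2,\qquad\sum_{uv\in E(H)}\|f(u)-f(v)\|^2\le\tau^4\ell$$
for all $x\in\mathbb R^\ell$. The eigenvalue equations and Bessel's inequality give $\|f(u)\|^2\le d(u)/(d(u)-\tau^4)^2\le6/\theta$. Call $u$ {\em heavy} if $\|f(u)\|^2\ge1/(2\tau^3\theta)$. The other vertices contribute at most $\ell/2$ to $\sum\|f(u)\|^2$, so there are at least $\ell\theta/12$ heavy vertices.

Delete the at most $\tau^{14}\ell\theta$ edges with $\|f(u)-f(v)\|^2>\tau^{-10}/\theta$. By Lemma \ref{core}, deleting at most $20\tau^{14}\ell$ vertices then leaves a graph $H_0$ of minimum degree at least $\theta/20$. Let $u$ be a heavy vertex of $H_0$, and put $K=8\tau^3$ and $a=\lfloor\tau^{7/2}/3\rfloor$. Every $v$ within distance $a$ of $u$ in $H_0$ has $\|f(v)-f(u)\|\le\|f(u)\|/2$. Taking $x=f(u)$ above, we see that there are at most $4/\|f(u)\|^2\le K\theta$ such $v$. If some vertex were at distance $a$ from $u$, then the neighbourhoods of every third vertex of a shortest path would give at least $a\theta/60>K\theta$ of them. So the component of $u$ has at most $K\theta$ vertices.

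Thus $H_0$ has at least $\ell/\tau^4$ components of order at most $K\theta$. The sum of $\partial X$ over all components $X$ is at most $62\tau^{14}\ell\theta$, and $\En(g)+\|r'\|_1\le\tau^{-6}\ell\theta$. Hence at least $\ell/(2\tau^4)$ components $X$ satisfy
\begin{equation}\label{piece}
\frac\theta{20}\le|X|\le K\theta,\qquad\partial X\le\tau^{19}\theta,\qquad\sum_{uv\in E(H[X])}(g_u-g_v)^2+\sum_{u\in X}|r_u'|\le\frac\theta\tau.
\end{equation}

\f{\bf Claim 3.} Each such $X$ contains a set $X'$ with $|X'|\ge\theta/6$ and $\partial X'=O_\tau(\theta)$ such that $H[X']$ is $(\theta_X,C/\tau)$-flat for some $\theta_X=\theta+O_\tau(1)$.
\medskip

Let $D_0=\tau^{19},D_1,D_2,\dots$ be a sufficiently fast growing sequence, depending only on $\tau$. Take the largest $j$ for which there is $Y\subseteq X$ with
$$\theta/24\le|Y|\le2^{-j}K\theta\qquad\text{and}\qquad\partial Y\le D_j\theta.$$
Then $0\le j\le\log_2(24K)$. In the proof of the claim, constants in $O(\cdot)$ depend only on $\tau$ and $D_j$.

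Obtain $X'$ from $Y$ by deleting the at most $\tau D_j^2$ vertices with more than $\theta/(\tau D_j)$ neighbours outside $Y$. Let $c_u$ be the number of neighbours of $u\in X'$ outside $X'$. As $\theta$ is large, $H[X']$ is nonempty and has minimum degree at least $\theta/6$, and
$$\sum_uc_u=\partial X'=O(\theta),\qquad\sum_uc_u^2\le3\theta^2/\tau.$$
Let $d'$, $A'$, $L'$ and $\En'$ refer to $H[X']$. For $u\in X'$ put
$$h_u=\frac1{d'(u)}\sum_{v\sim u,\ v\notin X'}(1-g_u+g_v),\qquad\text{so that}\quad0\le h_u\le12c_u/\theta.$$
Then $\En'(h)\le C\theta/\tau$ and $\|A'h\|_\infty\le\|h\|_1=O(1)$. On $X'$ we have
$$d'-\theta\one=L'(g-h)+(r-A'h)+r'.$$
Write $r-A'h=(\theta_X-\theta)\one+r^0$, where $r^0$ has sum zero on $X'$. Both $|\theta_X-\theta|$ and $\|r^0\|_\infty$ are $O(1)$. By (\ref{flow}) and (\ref{piece}), it remains to prove that
\begin{equation}\label{last}
\sum_ur_u^0y_u^2-\tfrac12\En'(y)\le\theta/\tau\qquad\text{for all }y\in[0,1]^{X'}.
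\end{equation}

We may assume that $\En'(y)\le2\|r^0\|_1=O(\theta)$. Let $\zeta>0$ be small in terms of $\tau$ and $D_j$. Delete from $H[X']$ the $O(\theta)$ edges with $|y_u-y_v|>\zeta$. By Lemma \ref{core}, deleting $O(1)$ vertices then leaves a graph of minimum degree at least $\theta/24$. This graph is connected. Otherwise its smallest component $Y'$ would satisfy $\theta/24\le|Y'|\le|Y|/2$ and $\partial Y'=O(\theta)\le D_{j+1}\theta$, contrary to the choice of $j$. Its diameter is therefore at most $72K$, and $y$ varies on it by at most $72K\zeta$. Since $\sum r_u^0=0$, we get
$$\sum_ur_u^0y_u^2\le\|r^0\|_\infty\big(144K^2\zeta\theta+O(1)\big)\le\theta/\tau.$$
This proves (\ref{last}), and hence Claim 3.

\medskip
By the pigeonhole principle, some $\ell'=\Omega_\tau(\ell)$ of the numbers $\theta_X$ lie in one interval $[\theta''-1/\tau,\theta'']$. Suppose that the corresponding sets satisfy $\partial X'\le B\theta$, where $1\le B=O_\tau(1)$. Select each of them independently with probability $1/(\tau B)$. Let $n_0$ be the number of selected sets, and let $e_0$ be the number of edges joining different selected sets. Then
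$$\E(n_0-\tau e_0/\theta)\ge\ell'/(2\tau B).$$
So there is a selection with $n_0=\Omega_\tau(\ell)$ and $e_0\le n_0\theta/\tau$. The union of the selected sets has at least $n_0\theta/6=\Omega_\tau(k)$ vertices, and it induces a $(\theta'',C/\tau)$-flat graph.\qed

\section{The Proofs of Theorems \ref{main1} and \ref{main2}}

We begin with the example which shows that both theorems are tight.

\begin{lem}\label{example}
For large $n$ there is an $n$-vertex graph in which every induced subgraph $H$ of order $k\ge22n^{2/3}$ satisfies $s(H)\ge k^3/(40n)$ and $\irr(H)\ge k^3/(3200n^2)$.
\end{lem}

\f{\bf Proof.} Join distinct $u,v\in\{1,\dots,n\}$ independently with probability $\frac14+\frac{u+v}{4n}$. For a $k$-set $U$, let $a\in U$ be a median, and let $M(U)=\sum_{u\in U}|u-a|\ge k^2/5$. Let $U^-$ and $U^+$ consist of the $\lfloor k/2\rfloor$ smallest and the $\lfloor k/2\rfloor$ largest elements of $U$. Then
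$$s(G[U])\ge\sum_{u\in U^+}d_U(u)-\sum_{u\in U^-}d_U(u).$$
The right side has mean $(k-2)M(U)/(4n)$, and each edge changes it by at most $2$. By Hoeffding's inequality, it is less than $kM(U)/(8n)$ with probability at most $\exp(-M(U)^2/(100n^2))$.

The number of $k$-sets with $M(U)=M=xk^2$ is at most
$$n\,\frac{e^k}{k!}\Big(\sum_{j\in\mathbb Z}e^{-|j|k/M}\Big)^k\le n(25x)^k.$$
Since $k^3\ge10^4n^2$ and $x\ge1/5$, the probability that one of these sets fails is at most $n(25xe^{-100x^2})^k\le n2^{-k}$. There are at most $n^3$ pairs $(k,M)$, so with positive probability the first assertion holds for all $U$.

If $H$ has average degree $\bar d$, then $\rho(H)^2\ge\frac1k\sum_ud(u)^2\ge\bar d^{\,2}+(s(H)/k)^2$. As $\rho(H)+\bar d\le2k$, we obtain $\irr(H)\ge s(H)^2/(2k^3)$, which gives the second assertion.\qed

\f{\bf Proof of Theorem \ref{main2}.} Let $16\le N\le n/2$. Take $\mu$ and $p$ from Lemma \ref{weight}, and put $\theta=pN\le N$. The Motzkin--Straus theorem \cite{MS} states that the independence number $\alpha(G)$ satisfies $x^T(A+I)x\ge1/\alpha(G)$ for every probability vector $x$. Hence
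\begin{equation}\label{ind}
\alpha(G)\ge N/(\theta+1).
\end{equation}
If $\theta\ge1$, then the error in Lemma \ref{weight} is at most $12N\sqrt p/n$. In this case put each $v$ in a set $U$ independently with probability $N\mu(v)$. Then $|U|\ge N/2$ with probability at least $3/4$, and
\begin{equation}\label{sample}
\E\sum_{u\in U}(d_U(u)-\theta)^2\le\Big(1+\frac{144N^3}{n^2}\Big)\theta N.
\end{equation}

Now take $N=2k$. If $\theta<1$, use the independent set given by (\ref{ind}). Otherwise, (\ref{sample}) and the Cauchy--Schwarz inequality give
$$\E\,s(G[U])\le2\,\E\sum_{u\in U}|d_U(u)-\theta|\le Ck^3/n,$$
and Markov's inequality gives the required subgraph. The second assertion follows from Lemma \ref{example}.\qed

\f{\bf Proof of Theorem \ref{main1}.} By adjusting the constants, we may assume that $n$ is large. Lemma \ref{example} gives $F(n,t)\le\max\{22n^{2/3},(3200tn^2)^{1/3}\}$, which is the upper bound. For the lower bound, let $G$ be a graph with $n$ vertices, and let $t_0$ be a large absolute constant.

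\medskip
\f{\bf Case 1}. $t_0\le t\le n$.

Take $N=(tn^2/t_0)^{1/3}\le n/2$ in the preceding proof. If $\theta<1$, then (\ref{ind}) gives an independent set of order at least $N/2$. Otherwise, (\ref{sample}) gives a $(\theta,580t/t_0)$-balanced induced subgraph of order at least $N/2$. By Lemma \ref{spectral}(i), it has an induced subgraph of order at least $N/8$ with irregularity at most $Ct/t_0\le t$.

\medskip
\f{\bf Case 2}. $\varepsilon\le t<t_0$.

It suffices to show that $F(n,\varepsilon)=\Omega_\varepsilon(n^{2/3})$. Take $\eta$ and $\theta_*$ from Lemma \ref{spectral}(ii). For this $\eta$, take $c$ and $D$ from Lemma \ref{variance}, and increase $D$ so that $D\ge1$ and $cD\ge\theta_*$. Apply Lemma \ref{weight} with $N=n^{2/3}$. If $pN<D$, then (\ref{ind}) gives an independent set of order at least $N/(D+1)$. Otherwise the error in Lemma \ref{weight} is at most $12N\sqrt p/n=12\sqrt{p/N}$. Lemma \ref{variance} now gives a $(\theta,\eta)$-balanced induced subgraph of order at least $cN$, for some $\theta\ge\theta_*$. By Lemma \ref{spectral}(ii), it contains an induced subgraph $H$ of order $\Omega_\varepsilon(n^{2/3})$ with $\irr(H)\le\varepsilon$, as required.\qed

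\end{document}
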